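# Escape, hopping and normal diffusion in randomly perturbed dissipative dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weakly damped rotor has many coexisting attractors, and bounded noise makes its orbits hop among them. Simulations of this process have been interpreted as subdiffusion with power-law sojourn times. We analyse it rigorously, for every kick strength and without assuming chaos. For damping $\nu$ and noise amplitude $\xi$, the noise needed for a unique stationary state is of exact order $\nu$. Above this scale the longest mean sojourn time in a region of unit area is $\xi^{-2+o(1)}\exp(\nu\xi^{-2+o(1)})$, and the upper bound holds for every map with the same Jacobian. At fixed noise the mean square displacement obeys an Ornstein–Uhlenbeck law, uniformly in time and damping, and the limiting distribution is Gaussian. The diffusion exponent is therefore one. On the time window used in the simulations, this law has apparent exponents of the reported size.

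## I. Introduction

When a conservative map is weakly damped, its elliptic islands turn into sinks, and the number of attractors grows as the damping is reduced [1,2]. The standard example is the single rotor, or dissipative standard map [3]. Under noise an orbit can leave a basin, wander, and be captured again, so the attractors act as temporary traps for a transport process [4].

Most of what is known about this process is qualitative or numerical. Bounded noise leaves finitely many ergodic stationary states [5], and escape just above a critical amplitude was studied in [6,7]. Rodrigues, Chechkin, de Moura, Grebogi and Klages [8] simulated the rotor at damping $\nu=0.002$. Up to about 300 iterations they found sojourn times distributed as $t^{-1.95}$ and a mean square displacement $n^\gamma$ with $\gamma$ between 0.85 and 0.95. They also reported stretched exponential tails, and explained all three findings by a subdiffusive continuous time random walk (CTRW).

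The closest rigorous results concern area-preserving maps, which relax within a time of order $\xi^{-2}$ under noise of amplitude $\xi$ [9], or very strong kicks [10]. The saturation of diffusion by damping has been derived from a diffusion equation that presupposes random phases [11,12]. We know of no theorem on these statistics for weak damping and a mixed phase space.

In this paper we derive them from the map itself. For every kick strength and small $\nu$ we prove the following.

1. The critical amplitude for a unique stationary state lies between $c\nu$ and $\pi\nu/(1-\nu)$.
2. For $\xi\ge C\nu$, escape times have exponential tails. The longest mean sojourn time obeys an Arrhenius law, with upper and lower exponents that match up to an arbitrarily small power of $\xi$.
3. Large momenta relax as if there were no attractors once $\xi$ exceeds $\sqrt\nu$, up to a logarithm. The power $1/2$ is optimal.
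4. At fixed $\xi$ the mean square displacement is $2Dt_n+O(\sqrt{t_n})$, where $t_n\approx(1-e^{-2\nu n})/2\nu$, $D>0$, and the error is uniform in $n$ and $\nu$.

The last result corrects the interpretation in [8]: at fixed noise, no subdiffusive regime emerges as the Hamiltonian limit is approached. We report no simulations.

## II. Dynamics and random perturbations

The phase space is the cylinder $M=(\mathbb R/2\pi\mathbb Z)\times\mathbb R$, with points $z=(x,y)$ and area $|\cdot|$. Let $f$ be a diffeomorphism of $M$ with constant Jacobian $J=1-\nu$, where $0<\nu\le1/2$. The perturbed orbit is
$$z_{n+1}=f(z_n)+\varepsilon_n .\tag{1}$$
The $\varepsilon_n$ are independent and uniform on a set $B$, which is either the open disc of radius $\xi$ or the square $(-\xi,\xi)^2$, with $0<\xi\le1$. Their density is $k$, and $\sigma^2$ is the variance of one component. We assume that every orbit enters a strip $\Omega=\{|y|\le Y\}$ with $f(\Omega)+B\subset\Omega$.

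Our main example is the rotor
$$f(x,y)=\big(x+y,\ (1-\nu)y+f_0\sin(x+y)\big),\qquad f_0>0,\tag{2}$$
for which we take $Y=(f_0+2\pi)/\nu$. Theorems 1 and 3 hold for general $f$, and the others concern the rotor. The positive constants $c$ and $C$ may change from line to line.

We use the following estimate twice.

**Lemma.** *Let $\varphi\in L^p(M)$ with $p=1$ or $2$, and put $\Delta(v)=\|\varphi(\cdot+v)-\varphi\|_p$. If $\varepsilon,\varepsilon'$ are independent copies of the noise, then with an absolute constant*
$$\Delta(v)\le C(1+|v|/\xi)\,\mathbb E\,\Delta(\varepsilon-\varepsilon').$$

*Proof.* Since $\Delta$ is subadditive, it suffices to treat $|v|\le\xi$. Average $\Delta(v)\le\Delta(w)+\Delta(v-w)$ over $w$ in the disc of radius $\xi/2$ centred at $v/2$. Both $w$ and $v-w$ are uniform on this disc, where the density of $\varepsilon-\varepsilon'$ is at least $c/\xi^2$. ∎

## III. Escape

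We represent a pseudo attractor, meaning a temporary trap, by a measurable set $A$. Its escape time is $\tau_A=\min\{n\ge1:z_n\notin A\}$. The first result says that the area of $A$ limits this time, whatever its shape and whatever the dynamics inside it.

**Theorem 1.** *Let $|A|\le a$, where $a\ge4\xi^2$, and put $b=\sqrt{a(1+a)}$. There are absolute constants $c,C$ such that, if $\xi\ge C\nu b$, then for all $z$ and $n\ge1$*
$$\mathbb P_z(\tau_A>n)\le\frac{2\sqrt a}{\xi}\,e^{-\alpha(n-1)},\qquad \alpha= c\,\frac{\xi^2}{b^2}\exp\Big(-C\,\frac{\nu b^2}{\xi^2}\Big).\tag{3}$$

The proof adapts the concentration curve of Lovász and Simonovits [13] to maps that contract area. The isoperimetric step is the translation argument of Coulhon and Saloff-Coste [14]. Related bounds for diffusions with drift are in [15].

*Proof.* Let $\rho_n$ be the density of $z_n$ on the event $\tau_A>n$, and define
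$$L_n(s)=\sup\Big\{\int\rho_n\phi:\ 0\le\phi\le1,\ \int\phi\le s\Big\}.$$
The supremum can be restricted to indicators of sets of area $s$. For $s\ge a$ it equals $\mathbb P_z(\tau_A>n)$.

*One iteration.* Take a set $U$ of area $s$ and put $\phi=k*1_U$. Then $\int_U\rho_{n+1}\le\int\rho_n\,(\phi\circ f)$. The functions $\phi_\pm=\phi\pm\min(\phi,1-\phi)$ take values in $[0,1]$ and have average $\phi$. Their integrals are $s\pm\ell$, where $\ell=\int\min(\phi,1-\phi)$. Composition with $f$ divides integrals by $J$, so
$$\int_U\rho_{n+1}\le\tfrac12L_n\Big(\frac{s-\ell}J\Big)+\tfrac12L_n\Big(\frac{s+\ell}J\Big).\tag{4}$$

*A lower bound on $\ell$.* With $\Delta$ defined by $1_U$ in $L^1$,
$$\ell\ge\int\phi(1-\phi)=\tfrac12\,\mathbb E\,\Delta(\varepsilon-\varepsilon').$$
Since $\int_M|U\cap(U+v)|\,dv=s^2$, any set of translations of area $2s$ contains a $v$ with $\Delta(v)\ge s$. Taking this set to be a square or a band gives $|v|\le C\sqrt{s(1+s)}$. By the Lemma there is an absolute $c_1\le1$ such that
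$$\ell\ge2h\sqrt s\quad\text{for }\ \xi^2/2\le s\le a,\qquad h=c_1\xi/\sqrt{1+a}.$$

*Comparison.* Put
$$\psi(s)=1-e^{-\lambda\sqrt s},\qquad\lambda=\frac1{\sqrt a}+\frac{8\nu\sqrt a}{h^2},\qquad\alpha_0=\tfrac18\lambda^2h^2e^{-\lambda\sqrt a}.$$
If $\xi\ge16\nu b/c_1$, then $\lambda h\le1$ and $\alpha_0\le1/8$. We claim that $L_n\le K\psi$ implies $L_{n+1}\le K(1-\alpha_0)\psi$.

First let $\xi^2/2\le s\le a$. We have $\sqrt{s\pm\ell}\le\sqrt s\pm\ell/(2\sqrt s)$ and $J^{-1/2}\le1+\nu$. Hence the right side of (4) is at most
$$K\big[1-e^{-\lambda\sqrt s}\,e^{-\lambda\nu\sqrt a}\cosh(\lambda h)\big].$$
Now $\cosh(\lambda h)\ge e^{\lambda^2h^2/4}$ and $\lambda\nu\sqrt a\le\lambda^2h^2/8$. The bracket is therefore at most $\psi(s)-\alpha_0\le(1-\alpha_0)\psi(s)$.

Next let $s<\xi^2/2$. Here $\phi\le s/|B|$, and $\psi(s)/\sqrt s$ is decreasing, so
$$L_{n+1}(s)\le\frac s{|B|}K\psi\Big(\frac{|B|}J\Big)\le K\sqrt{\frac s{J|B|}}\;\psi(s)\le\frac K{\sqrt\pi}\,\psi(s).$$
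For $s>a$ the claim follows from $L_{n+1}(s)=L_{n+1}(a)$.

Finally, $L_1(s)\le\min(1,s/|B|)\le\psi(s)/\psi(|B|)$, and $\psi(|B|)\ge\xi/(2\sqrt a)$. Induction gives (3), since $\alpha_0\ge\alpha$ for suitable $c$ and $C$. ∎

## IV. Pseudo stickiness

We now show that the rotor has traps almost as sticky as Theorem 1 allows. They exist for every $f_0$, including the value $f_0=4$ used in [8].

**Theorem 2.** *Fix $f_0>0$ and $0<\delta<1$. There are $c,\nu_0,\xi_1>0$ such that for $\nu\le\nu_0$ the rotor has at least $c/\nu$ attracting fixed points $z_m$, at heights of order $1/\nu$, with the following properties. Let $A_m$ be the disc of radius $1/2$ about $z_m$.*

*(i) If $\xi\le c\nu$, then $A_m$ contains a compact neighbourhood of $z_m$ that no perturbed orbit can leave.*

*(ii) If $\xi\le\xi_1$ and $\Theta=c\nu\xi^{\delta-2}$, then the orbit started at $z_m$ satisfies*
$$\mathbb P(\tau_{A_m}\le n)\le(1+\nu n)e^{-\Theta},\qquad\mathbb E\,\tau_{A_m}\ge(e^\Theta-1)/\nu .$$

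We need two classical facts about an analytic area-preserving map $G$ near a fixed point with eigenvalues $e^{\pm i\vartheta}$ [16, §§23, 32–34]. Let $w$ be a complex linear coordinate in which $DG(0)$ is a rotation. Suppose that $N\ge4$ and $e^{ij\vartheta}\ne1$ for $1\le j\le N+1$.

- **Birkhoff normal form.** In a polynomial coordinate $\zeta=w+O(|w|^2)$ the map is $\zeta\mapsto\zeta\exp i(\vartheta+\beta_1|\zeta|^2+\dots)+O(|\zeta|^{N+1})$, with real coefficients $\beta_j$.
- **Moser's twist theorem.** If $\beta_1\ne0$, then for every small $r$ there is an invariant curve which, after scaling by $1/r$, is $C^1$-close to a circle of radius between 1 and 2.

Both statements are uniform over compact families satisfying their hypotheses.

*Proof of Theorem 2.* For $u=2\pi\nu m\in(0,f_0)$ there is a fixed point $z_m=(x_m,2\pi m)$ with $f_0\sin x_m=u$ and $\cos x_m<0$ [1]. In coordinates $(q,p)$ centred there,
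$$f(q,p)=\big(q+p,\ Jp+F(q+p)\big),\qquad F(t)=-\kappa\sin t-u(1-\cos t),$$
where $\kappa=\sqrt{f_0^2-u^2}$. Write $f=\sqrt J\,G$. Then $G$ preserves area and is analytic in $(q,p,\nu,u)$.

At $\nu=0$ we have $2\cos\vartheta=2-\kappa$. Choose $u_*\in(0,f_0)$ so that $\kappa<2$ and $\vartheta/\pi$ is irrational. To check the twist at $(\nu,u)=(0,u_*)$, insert
$$q_n=R\cos n\vartheta'+R^2(a_0+a_2\cos2n\vartheta')+O(R^3)$$
into $q_{n+1}-2q_n+q_{n-1}=F(q_n)$. The second order gives $a_0=-u/(4\kappa)$ and $a_2=u/[4\kappa(3-\kappa)]$. The third order gives
$$2\cos\vartheta'-2\cos\vartheta=\frac{R^2}8\Big[\kappa+\frac{u^2(5-2\kappa)}{\kappa(3-\kappa)}\Big]+o(R^2).$$
The bracket is positive, so $\beta_1\ne0$.

Fix $N\ge4/\delta$. Both classical facts then hold uniformly for $(\nu,u)$ in a small neighbourhood of $(0,u_*)$. For small $\nu$ this neighbourhood contains at least $c/\nu$ of the values $u=2\pi\nu m$. The corresponding $z_m$ are sinks, because the eigenvalues of $Df$ have modulus $\sqrt J$.

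(i) Choose an invariant curve of $G$ of small fixed size, and write it as $|w|=r(\arg w)$. The function $\|w\|_*=|w|/r(\arg w)$ is positively homogeneous and uniformly Lipschitz, and $G$ preserves the set $\|w\|_*\le1$. On this set
$$\|f(w)+\varepsilon\|_*\le\sqrt J+C\xi\le1\qquad\text{if }\xi\le c\nu .$$

(ii) Put $H=|\zeta|^2$. On a fixed small neighbourhood of the origin,
$$H\circ G=H+O(|w|^{N+2}),\qquad w\cdot\nabla H\ge H,\qquad|\nabla H|^2\le CH .$$
The middle inequality gives $H(\sqrt J w)\le(1-\nu/2)H(w)$. Let $\tau\le\tau_{A_m}$ be the exit time from the set $H<\xi^\delta$. For small $\xi_1$ the orbit stays in the fixed neighbourhood up to and including time $\tau$. Before that time $|w|^{N+2}\le C\xi^2$, so
$$H(f(w))\le(1-\nu/2)H(w)+C\xi^2 .$$

By Taylor's formula, $H(w'+\varepsilon)\le H(w')+\nabla H(w')\cdot\varepsilon+C\xi^2$. Hoeffding's lemma gives $\mathbb E\,e^{\lambda\nabla H\cdot\varepsilon}\le e^{C\lambda^2\xi^2H}$. Take $\lambda=c\nu/\xi^2$ with $c$ small, and put $V=e^{\lambda H}$. Combining these estimates with the weighted arithmetic–geometric mean inequality,
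$$\mathbb E\,V(f(w)+\varepsilon)\le V(w)^{1-\nu/4}e^{\nu/4}\le V(w)+\nu .$$
Thus $V-\nu n$ is a supermartingale up to time $\tau$. Initially $V=1$, and at time $\tau$ we have $V\ge e^\Theta$. Optional stopping at $\min(n,\tau)$ gives
$$e^\Theta\,\mathbb P(\tau\le n)\le1+\nu\,\mathbb E\min(n,\tau).$$
This is the first bound. The second follows as $n\to\infty$, and is trivial if $\mathbb E\,\tau=\infty$. ∎

## V. Hopping process

Escape from each trap does not yet show that all orbits share the same statistics, since there might be separate families of communicating traps. The topology of the cylinder excludes this. We call a closed curve *essential* if it winds around the cylinder.

**Theorem 3.** *Let $\xi>\pi\nu/(1-\nu)$. Then (1) has a unique stationary measure. The law of $z_n$ converges to it exponentially fast in total variation, uniformly over $z_0\in\Omega$. Every closed set containing no essential curve is left with probability one.*

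The second step below uses the contraction of annuli that underlies Birkhoff's attractor [17].

*Proof.* For $z\in\Omega$ define the reachable sets $R_0=\{z\}$ and $R_{n+1}=f(R_n)+B$. For $n\ge1$ they are open subsets of $\Omega$, and the density of $z_n$ is positive on $R_n$.

*The reachable sets wrap around the cylinder.* Suppose that $R_{n+1}$ contains no horizontal circle. Let $I$ be a nonempty horizontal slice of $f(R_n)$. The slice of $R_{n+1}$ at the same height contains $I+(-\xi,\xi)$, which misses some point of the circle. Cutting the circle at that point shows that this set has length at least $|I|+2\xi\ge(1+\xi/\pi)|I|$. Integrating over heights gives
$$|R_{n+1}|\ge(1+\xi/\pi)(1-\nu)\,|R_n| .$$
The factor exceeds one, while $|R_1|=|B|$ and $|R_n|\le|\Omega|$. So a horizontal circle appears by some time $n_0$ independent of $z$. Since $f(R_n)\subset R_{n+1}$, the set $R_{n_0}(z)$ contains a simple essential curve $\Gamma_z$.

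*Any two reachable sets meet.* Choose $j\ge1$ with $J^j|\Omega|<2\pi\xi$, and put $N=n_0+j$. If $\Gamma_z$ and $\Gamma_{z'}$ intersect, so do $R_N(z)$ and $R_N(z')$. Otherwise the two curves bound an annulus in $\Omega$, whose image under $f^j$ has area less than $2\pi\xi$.

Every vertical line contains a segment of this image that joins its two boundary curves. By Fubini's theorem one such segment is shorter than $\xi$. Hence $f^j\Gamma_{z'}\subset R_N(z')$ meets $f^j\Gamma_z+B\subset R_N(z)$.

*Convergence.* The $N$-step laws from $z$ and $z'$ therefore overlap on an open set. They depend continuously on the starting point in total variation, and $\Omega$ is compact, so the overlap is bounded below. The $N$-step operator is thus a strict contraction on probability measures on $\Omega$. Every stationary measure lives on $\Omega$, which proves the first two assertions.

If $A$ is closed and contains no essential curve, then $R_{n_0}(z)\setminus A$ is open and nonempty. The probability of reaching it is bounded below in the same way, which proves the last assertion. ∎

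Let $\xi_0$ be the supremum of the amplitudes at which the rotor has more than one stationary measure. Each trapping region of Theorem 2(i) carries such a measure. Hence, for every $f_0$ and small $\nu$,
$$c(f_0)\,\nu\le\xi_0\le\frac{\pi\nu}{1-\nu}.\tag{5}$$

The upper bound is about 0.0063 at $\nu=0.002$ and 0.064 at $\nu=0.02$. Theorem 3 therefore applies to the pairs $(\nu,\xi)=(0.002,0.06)$ and $(0.02,0.2)$ simulated in [8]. The second value also lies below the threshold $0.086\pm0.006$ fitted in [7] at $\nu=0.02$. This suggests that the fitted threshold marks where escape becomes fast enough to be observed.

## VI. Sojourn time distribution and relaxation

Let $T$ be the supremum of $\mathbb E_z\tau_A$ for the rotor, over all $z$ and all sets $A$ of area at most one. Sum (3) over $n$, and use $e^\Theta-1\ge\Theta e^{\Theta/2}$ in Theorem 2. For every $\delta\in(0,1)$, small $\nu$, and $C\nu\le\xi\le\min(\xi_1,1/2)$, we obtain
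$$c\,\xi^{\delta-2}\exp\big(c\,\nu\xi^{\delta-2}\big)\ \le\ T\ \le\ C\,\xi^{-2}\log(1/\xi)\,\exp\big(C\nu\xi^{-2}\big).\tag{6}$$
This is an Arrhenius law with effective temperature $\xi^2/\nu$. Setting $\xi=\nu^\theta$ and letting $\nu\to0$ gives three regimes.

| Noise | Stationary measures | Longest mean sojourn time $T$ |
|---|---|---|
| $0<\theta\le1/2$ | one | $\xi^{-2+o(1)}$ |
| $1/2<\theta<1$ | one | $\exp(\nu^{1-2\theta+o(1)})$ |
| $\theta>1$ | at least $c/\nu$ ergodic ones | infinite |

The scale $\xi^{-2}$ is the time needed to cross an island by a random walk, as in noisy Hamiltonian systems [18]. By (3), any power law in the sojourn times must end on this scale, up to a logarithm, whenever $\nu=O(\xi^2)$. For $\nu=0.002$ and $\xi=0.06$ we have $\nu/\xi^2\approx0.56$ and $\xi^{-2}\approx280$. This is the order of magnitude of the cutoff seen in [8].

The border $\xi\approx\sqrt\nu$ also decides whether the traps control the dynamics as a whole. We show this using the balance between phase space contraction and the entropy produced by noise [19].

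**Theorem 4.** *For the rotor, with $C$ depending only on $f_0$, the following hold for all $\nu$ and $\xi$.*

*(i) In any stationary state, the law of $(x,y)$ modulo $2\pi$ is within total variation distance $C\sqrt\nu/\xi$ of the uniform law.*

*(ii) For all $z_0\in\Omega$ and all $n$,*
$$\mathbb E\,\big(\nu y_n-J^n\nu y_0\big)^2\le C\,\frac{\nu}{\xi^2}\log\frac2{\nu\xi}.\tag{7}$$

*Proof.* For $n\ge1$ let $\rho_n$ and $\mu_n$ be the densities of $z_n$ and $f(z_n)$. The entropy $S_n=-\int\rho_n\log\rho_n$ lies between $\log|B|$ and $\log|\Omega|$. The map adds $\log J$ to it, so the noise adds
$$I_n=S_{n+1}-S_n-\log J=\mathbb E\int\mu_n(z-\varepsilon)\log\frac{\mu_n(z-\varepsilon)}{\rho_{n+1}(z)}\,dz .$$

Relative entropy dominates the squared $L^2$ distance between square roots of densities. With $\Delta$ defined by $\sqrt{\mu_n}$ in $L^2$, the triangle inequality gives $\mathbb E\,\Delta(\varepsilon-\varepsilon')\le2\sqrt{I_n}$. By the Lemma,
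$$\Delta(v)\le C\sqrt{I_n}/\xi\qquad\text{for }v\in[-\pi,\pi]^2 .\tag{8}$$

(i) In a stationary state $I_n=-\log J\le2\nu$. Also $\|\mu_n(\cdot+v)-\mu_n\|_1\le2\Delta(v)$. Reduce modulo $2\pi$ and average over $v$. This proves the bound for $\mu_n$, and convolution with $k$ cannot increase the distance.

(ii) Put $X_n=y_n-J^ny_0$, $e_n=\mathbb E X_n^2$ and $(x',y')=f(z_n)$. Then $X_{n+1}=JX_n+f_0\sin x'+\varepsilon_{y,n}$. A shift of $x'$ by $\pi$ reverses the sign of the sine. By the Cauchy–Schwarz inequality, for any function $\phi$,
$$|\mathbb E\,\phi(y')\sin x'|\le\Delta(\pi,0)\,\big(\mathbb E\,\phi(y')^2\big)^{1/2}.$$
Take $\phi(y')=y'-J^{n+1}y_0=JX_n+f_0\sin x'$. Using (8) and $\Delta\le\sqrt2$, we get
$$e_{n+1}\le J^2e_n+C+C\sqrt{e_nI_n}/\xi\ \le\ Je_n+C+CI_n/(\nu\xi^2).$$
Summation by parts gives $\sum_{j=1}^nJ^{n-j}I_j\le2+\log(|\Omega|/|B|)$. Since $e_1\le C$, iteration yields (7). ∎

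For $\xi=\nu^\theta$ with $\theta<1/2$, the right side of (7) tends to zero, so momenta of order $1/\nu$ decay at the bare rate $\nu$. For $\theta>1/2$ this fails. Indeed, by Theorem 2 with small $\delta$, an orbit started at $z_m$ is still in $A_m$ at time $\lfloor1/\nu\rfloor$ with probability tending to one.

Part (i) also bears on the CTRW picture, in which a walker eventually spends almost all its time in traps. For $\xi^2\gg\nu$, the stationary fraction of time spent in any periodic array of traps is asymptotically its fraction of the area.

## VII. Diffusion

We now fix the noise and study an orbit started near $y=0$. Define
$$t_n=\sum_{j=0}^{n-1}J^{2j}=\frac{1-(1-\nu)^{2n}}{\nu(2-\nu)} .$$
Thus $t_n\approx n$ for $n\ll1/\nu$, and $t_n\approx1/(2\nu)$ for $n\gg1/\nu$.

On the torus let $T_u(x,y)=(x+y,\ y-u+g(x,y))$, where $g=f_0\sin(x+y)$. Put $Q_u\phi(\omega)=\mathbb E\,\phi(T_u\omega+\varepsilon)$, and write $\langle\cdot\rangle$ for the uniform average on the torus. Define $D$ by
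$$2D=\sigma^2+\frac{f_0^2}2+2\sum_{j\ge1}\langle g\,Q_0^jg\rangle .\tag{9}$$
This is the diffusion coefficient of the noisy *conservative* standard map [20].

**Theorem 5.** *Fix $f_0>0$ and $\xi\in(0,1]$. The series (9) converges and $D\ge\sigma^2/2$. There is a constant $C$, independent of $\nu$ and $n$, such that for $|y_0|\le2\pi$, $n\ge1$ and $r\ge0$,*
$$\big|\mathbb E\,y_n^2-2Dt_n\big|\le C\sqrt{t_n},\qquad\mathbb P(|y_n|\ge r)\le Ce^{-r^2/(Ct_n)} .\tag{10}$$
*Moreover, $y_n/\sqrt{2Dt_n}$ converges in law to a standard Gaussian along any sequence of pairs $(\nu,n)$ with $t_n\to\infty$.*

The proof uses Gordin's martingale decomposition [21], with a corrector that follows the slowly varying momentum.

*Proof.* Let $\omega_j=z_j$ modulo $2\pi$, and $u_j=\nu y_j$. Then
$$\omega_{j+1}=T_{u_j}\omega_j+\varepsilon_j,\qquad|u_{j+1}-u_j|\le C\nu .$$

*The corrector.* Each $T_u$ preserves area, and all nonzero Fourier modes of $k$ have modulus at most $1-c\xi^2$. So $Q_u$ contracts mean-zero functions in $L^2$ by this factor. It also maps $L^2$ to $L^\infty$ with norm at most $C/\xi$. For a bounded mean-zero $\phi$, the series $\chi_u=\sum_{j\ge0}Q_u^j\phi$ therefore converges, and $\|\chi_u\|_\infty\le C\|\phi\|_\infty$ uniformly in $u$.

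Since $k$ has bounded variation, $Q_u-Q_{u'}$ has norm at most $C|u-u'|$ on bounded functions. The identity $\chi_u-\chi_{u'}=(1-Q_u)^{-1}(Q_u-Q_{u'})\chi_{u'}$ gives $\|\chi_u-\chi_{u'}\|_\infty\le C|u-u'|\,\|\phi\|_\infty$. As $\phi=\chi_u-Q_u\chi_u$, it follows that
$$\phi(\omega_j)=\chi_{u_j}(\omega_j)-\chi_{u_{j+1}}(\omega_{j+1})+d_j+O(\nu).$$
Here $d_j=\chi_{u_j}(\omega_{j+1})-Q_{u_j}\chi_{u_j}(\omega_j)$ are bounded martingale differences.

Let $w_j\in[0,1]$ be increasing weights with sum at most $1/\nu$. Summation by parts gives
$$\sum_{j<n}w_j\phi(\omega_j)=\sum_{j<n}w_jd_j+O(1),\tag{11}$$
with a deterministic bound on the error.

*The momentum.* From now on take $w_j=J^{n-1-j}$, and let $\chi_u$ and $d_j$ correspond to $\phi=g$. Iterating (1) and using (11),
$$y_n=J^ny_0+\sum_{j<n}w_j\big(g(\omega_j)+\varepsilon_{y,j}\big)=W_n+O(1),\qquad W_n=\sum_{j<n}w_j(d_j+\varepsilon_{y,j}).\tag{12}$$
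The summands of $W_n$ are martingale differences bounded by $Cw_j$, and $\sum w_j^2=t_n$. Azuma's inequality gives the tail bound in (10). In particular $\mathbb E|y_j|\le C\sqrt{t_n}$ for $j\le n$.

*The variance.* The conditional variance of $d_j+\varepsilon_{y,j}$ is $v_{u_j}(\omega_j)$, where
$$v_u(\omega)=\operatorname{Var}\big[\chi_u(T_u\omega+\varepsilon)+\varepsilon_y\big].$$
The corrector is Lipschitz in $u$, and the kernels $k(\varepsilon)$ and $\varepsilon_yk(\varepsilon)$ have bounded variation. Hence $\|v_u-v_0\|_\infty\le C|u|$.

If $\omega$ is uniform, then $T_0\omega+\varepsilon$ is uniform and independent of $\varepsilon$. The cross terms in $\langle v_0\rangle$ therefore vanish, and
$$\langle v_0\rangle=\sigma^2+\langle\chi_0^2\rangle-\langle(Q_0\chi_0)^2\rangle\ge\sigma^2 .$$
Substituting $Q_0\chi_0=\chi_0-g$ shows that $\langle v_0\rangle=2D$.

Now apply (11) to $\phi=v_0-2D$ with the weights $w_j^2$. The resulting martingale has $L^2$ norm at most $C\sqrt{t_n}$. Since $\nu t_n\le1$,
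$$\mathbb E\,\Big|\sum_{j<n}w_j^2v_{u_j}(\omega_j)-2Dt_n\Big|\le C\sqrt{t_n}+C\nu\sum_{j<n}w_j^2\,\mathbb E|y_j|\le C\sqrt{t_n}.\tag{13}$$
Thus $\mathbb E W_n^2=2Dt_n+O(\sqrt{t_n})$, and (12) gives the first bound in (10).

Finally, the increments of $W_n/\sqrt{2Dt_n}$ tend to zero uniformly as $t_n\to\infty$. By (13), the sum of their conditional variances tends to one in probability. The martingale central limit theorem [22, Ch. 3] gives the Gaussian limit. ∎

By (10), the mean square displacement is asymptotically $2Dn$ throughout the window $1\ll n\ll1/\nu$. The Gaussian limit excludes a stretched exponential scaling form.

A fit that extends to $n\sim1/\nu$ will nevertheless return an exponent below one. For $\nu=0.002$, the mean slope of $\log t_n$ against $\log n$ is as follows.

| Range of $n$ | 1 to 100 | 1 to 300 | 10 to 300 |
|---|---|---|---|
| Mean slope | 0.96 | 0.91 | 0.85 |

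At $n=1000$ the local slope is 0.07. These values involve no fitted parameter. They agree with the exponents between 0.85 and 0.95 in [8], and with the plateau found there beyond $n=1000$.

In [8] the plateau was attributed to orbits reaching the momenta where the attractors cease to exist. The fixed points extend to $|y|\approx f_0/\nu$, whereas Theorem 5 places the plateau at the much smaller width $\sqrt{D/\nu}$. At fixed noise and weak damping, it is caused by the damping itself.

This numerical comparison is only an illustration. Our constant in (10) grows as $\xi$ decreases, and we have not shown that the error is small at the simulated values, where $\nu$ is comparable to $\xi^2$.

## VIII. Conclusion

We have shown that two noise scales govern hopping in the weakly damped rotor, for every kick strength. The stationary state becomes unique at $\xi$ of order $\nu$. Between this scale and $\xi\approx\sqrt\nu$, orbits can be trapped for exponentially long times. Above the second scale the longest mean sojourn time is $\xi^{-2+o(1)}$ and large momenta relax freely. At fixed noise the transport is normal diffusion limited by damping, so the subdiffusion reported in [8] cannot persist as a scaling law when $\nu\to0$.

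Two gaps remain. The lower bound in (6) loses a factor $\xi^\delta$, and Theorem 5 does not identify the limiting process when $\nu$ and $\xi^2$ tend to zero at comparable rates. Theorem 4 suggests that this joint limit is where trapping can alter the shape of the momentum distribution.
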